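# Pointed flat compactness beyond integral currents, with sharp entropy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Wenger proved that locally integral $m$-currents in varying pointed metric spaces have a locally flat convergent subsequence if their masses and boundary masses are uniformly bounded on balls. We strengthen this theorem in two ways. First, we extend it to real, not necessarily rectifiable, currents. Integrality is replaced by a covering condition whose gauge is optimal. Second, for integral currents we prove the sharp quantitative form of the theorem: the $\varepsilon$-entropy has order exactly $\varepsilon^{-2m}\log(1/\varepsilon)$. For $m\ge2$, closed Riemannian manifolds already attain this order.

## 1. Introduction

We use the metric currents of Ambrosio–Kirchheim [AK] and their local version from [LW]. "Local" refers to bounded sets, $B(x,r)$ is a closed ball, and $m\ge1$. A sequence $T_j$ converges to $T$ in the *local flat topology* if for every bounded closed set $B$ there are locally normal currents $S_j$ with
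$$(\|T-T_j-\partial S_j\|+\|S_j\|)(B)\to0 .$$
For locally integral currents, the $S_j$ are required to be locally integral.

### Previous results

Let $(X_n,x_n)$ be complete pointed metric spaces, and let $T_n$ be $m$-currents in $X_n$ with
$$\sup_n\,(\|T_n\|+\|\partial T_n\|)(B(x_n,R))<\infty\qquad\text{for all }R>0. \tag{1}$$
Lang and Wenger [LW, Theorem 1.1] proved that if the $T_n$ are locally integral, then a subsequence converges in the local flat topology after isometric embedding into a common space, with converging base points. This extends Wenger's theorem for bounded diameter [W2], which is the basic compactness theorem for the intrinsic flat distance of Sormani–Wenger [SW].

Takeuchi [T] metrized the pointed convergence. Bouafia and De Pauw [BD] recently showed that Wenger's theorem also gives convergence in their nuclear norm. These compactness theorems concern integral currents and are qualitative. For real normal currents, the compactness theorem [AK, Theorem 5.2] requires uniformly tight measures in a fixed space. I know of no earlier extension of [W2, LW] to real coefficients, and of no earlier determination of the corresponding entropy.

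### New results

Call the sequence $(X_n,x_n,T_n)$ **content-tight** if for all $R,r,\delta>0$ there is $H<\infty$ such that each $X_n$ contains finitely many balls $B(y_i,r_i)$ with
$$r_i\le r,\qquad \sum_i r_i^m\le H,\qquad \|T_n\|\Big(B(x_n,R)\setminus\bigcup_iB(y_i,r_i)\Big)\le\delta. \tag{2}$$
The number of balls need not be bounded in $n$. No covering condition is imposed on $\partial T_n$.

**Theorem A.** *Let $T_n$ be locally normal $m$-currents in complete pointed metric spaces $(X_n,x_n)$. Suppose that (1) holds and that the sequence is content-tight. Then there are a subsequence, a complete pointed metric space $(Z,z_0)$, and isometric embeddings $\varphi_n:X_n\to Z$ such that $\varphi_n(x_n)\to z_0$ and $\varphi_{n\#}T_n$ converges in the local flat topology to a locally normal current $T$.*

*If the $T_n$ are locally integral, then content-tightness follows from (1), and $T$ and the fillings are locally integral.*

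The second paragraph is the Lang–Wenger theorem. Our proof uses neither that theorem nor [W2]. Uniformly tight measures also satisfy (2), so one hypothesis covers both known sources of compactness. It covers further cases as well.

**Corollary A′.** *The first conclusion of Theorem A holds for locally normal, locally rectifiable currents $T_n$ that satisfy (1) and*
$$\sup_n\int_{\Sigma_n\cap B(x_n,R)}h(\vartheta_n)\,d\mathcal H^m<\infty\qquad\text{for all }R.$$
*Here $\Sigma_n$ is the rectifiable set carrying $T_n$, $\vartheta_n>0$ is the real multiplicity, and $h:(0,\infty)\to(0,\infty)$ is any nondecreasing function with $h(t)/t\to\infty$ as $t\to0$.*

Examples are size bounds ($h=1$) and $\alpha$-mass bounds ($h(t)=t^\alpha$, $0<\alpha<1$). Theorem A becomes false if $r_i^m$ in (2) is replaced by $\psi(r_i)$ for any $\psi(t)=o(t^m)$; see §8.2.

For the quantitative result, call two pointed locally integral currents $(X,x,T)$ and $(X',x',T')$ **$(R,\varepsilon)$-close** if there are isometric embeddings $\varphi,\varphi'$ into a complete metric space and a locally integral current $S$ there such that $d(\varphi x,\varphi'x')\le\varepsilon$ and
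$$(\|\varphi_\#T-\varphi'_\#T'-\partial S\|+\|S\|)\big(B(\varphi x,R)\cup B(\varphi'x',R)\big)\le\varepsilon .$$
Consider families of such triples that satisfy $(\|T\|+\|\partial T\|)(B(x,R+1))\le V$ and of which no two are $(R,\varepsilon)$-close. Let $\mathcal P_m(V,R,\varepsilon)$ be the supremum of their cardinalities.

**Theorem B.** *There are $c_m,C_m>0$, depending only on $m$, such that for $V\ge1$, $R>0$ and $0<\varepsilon\le\varepsilon_0(m,V,R)$,*
$$c_m\,\frac{V^{2m+2}}{\varepsilon^{2m}}\log\frac1\varepsilon\ \le\ \log\mathcal P_m(V,R,\varepsilon)\ \le\ C_m\,\frac{V^{2m+2}}{\varepsilon^{2m}}\log\frac1\varepsilon .$$
*The same bounds hold if $\mathcal P_m$ is replaced by the maximal number of integral current spaces with $\mathbf M(T)+\mathbf M(\partial T)\le V$, diameter at most $R$, and pairwise intrinsic flat distances at least $\varepsilon$. For $m\ge2$, both lower bounds are attained by closed connected oriented Riemannian manifolds.*

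### Method

We cut out thin balls and refill them, following Gromov [G] and Wenger [W1, W2]. With real coefficients, the Euclidean isoperimetric inequality used in that method is false. We replace it by an induction on dimension in which every current carries a partial covering by balls, and the uncovered mass is tracked separately (§3).

For integral currents this reduces the problem, with flat error $O(r)$, to currents near $O(r^{-m})$ points (§4). A deformation lemma (§5) and a sparse embedding (§7) then show that the distance matrix of these points dominates the entropy.

## 2. Preliminaries

As in [LW], mass measures are concentrated on $\sigma$-compact sets. We treat two cases at once. The symbol $\mathcal C_k(Z)$ denotes either the normal $k$-currents (the *real case*) or the integral $k$-currents (the *integral case*). Put
$$\mathbf N(T)=\mathbf M(T)+\mathbf M(\partial T),\qquad \mathbf F(T)=\inf\{\mathbf M(U)+\mathbf M(S):T=U+\partial S,\ U,S\in\mathcal C_*\}.$$
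A $0$-cycle is a $0$-current with $T(1)=0$. The spaces $\mathbb R^p$ and $E\times\mathbb R$ carry the maximum norm. For a finite set $F$, let $B(F,r)=\bigcup_{y\in F}B(y,r)$. The letter $C$ denotes constants depending only on the dimension of the currents.

We use the following standard facts.

**Slicing** [AK, Theorems 5.6, 5.7]. Let $u$ be $1$-Lipschitz and $T\in\mathcal C_k$, $k\ge1$. For a.e. $t$, the currents $T\llcorner\{u\le t\}$ and
$$\langle T,u,t\rangle=\partial(T\llcorner\{u\le t\})-(\partial T)\llcorner\{u\le t\}$$
belong to $\mathcal C_*$, and the slice is supported in $\operatorname{spt}T\cap\{u=t\}$. For Borel sets $A$,
$$\int_{t_0}^{t_1}\|\langle T,u,t\rangle\|(A)\,dt\le\|T\|(A\cap\{t_0<u<t_1\}).$$
The local version [LW, §§2.5–2.7] shows that restricting a locally normal or locally integral current to almost any ball about a given point yields an element of $\mathcal C_k$.

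**Homotopies** [AK, §10], [W1, §2]. Let $T\in\mathcal C_k$ have bounded support. Let $h$ be a map on $[0,1]\times\operatorname{spt}T$ that is $\alpha$-Lipschitz in the first variable and $\beta$-Lipschitz in the second. With a subscript $t$ denoting composition with $h_t=h(t,\cdot)$, the formula
$$h[T](f,\pi)=\sum_{i=1}^{k+1}(-1)^{i+1}\int_0^1T(f_t\,\partial_t\pi_{i,t},\pi_{1,t},\dots,\widehat{\pi_{i,t}},\dots,\pi_{k+1,t})\,dt \tag{3}$$
defines an element of $\mathcal C_{k+1}$. It satisfies
$$\partial h[T]+h[\partial T]=h_{1\#}T-h_{0\#}T,\qquad \|h[T]\|\le(k+1)\alpha\beta^k\,h_\#(\mathcal L^1\times\|T\|). \tag{4}$$
Hence, for $\beta$-Lipschitz maps $f,g$ into a Banach space, with $\beta\ge1$,
$$\mathbf F(f_\#T-g_\#T)\le C\beta^k\,\mathbf N(T)\sup_{\operatorname{spt}T}\|f-g\|. \tag{5}$$
In a Banach space, $h(t,x)=y+t(x-y)$ gives the cone $c_yT$. We have $\partial c_yT=T-c_y\partial T$ for $k\ge1$, and $\partial c_yT=T-T(1)\delta_y$ for $k=0$.

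**Rectifiable currents** [AK, Lemma 9.2, Theorem 9.5]. A rectifiable $m$-current satisfies
$$C^{-1}\vartheta\,\mathcal H^m\llcorner\Sigma\le\|T\|\le C\vartheta\,\mathcal H^m\llcorner\Sigma. \tag{6}$$
In the integral case $\vartheta\ge1$. So if $T$ is integral, $\mathbf M(T)\le V$ and $r,\delta>0$, then finitely many balls with $r_i\le r$ and $\sum r_i^m\le CV$ cover all but $\delta$ of $\|T\|$.

**Gluing** [BBI, proof of Theorem 7.3.25]. Let $\alpha>0$, and let $\mathcal R\subset X\times Y$ be nonempty with $|d(x,x')-d(y,y')|\le2\alpha$ for all $(x,y),(x',y')\in\mathcal R$. Then
$$d(u,v)=\inf_{(x,y)\in\mathcal R}\big(d(u,x)+\alpha+d(y,v)\big) \tag{7}$$
extends the metrics of $X$ and $Y$ to $X\sqcup Y$.

**Lemma 2.1.** *If $Z$ is complete, every $\mathbf F$-Cauchy sequence $T_j$ in $\mathcal C_m(Z)$ with $\sup_j\mathbf N(T_j)<\infty$ has an $\mathbf F$-limit in $\mathcal C_m(Z)$.*

*Proof.* Pass to a subsequence with $T_{j+1}-T_j=U_j+\partial S_j$ and $\sum(\mathbf M(U_j)+\mathbf M(S_j))<\infty$. Put $U=\sum U_j$, $S=\sum S_j$ and $T=T_1+U+\partial S$. Then $T_j\to T$ pointwise. Both $T$ and $\partial T=\partial T_1+\partial U$ satisfy the continuity and locality axioms.

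We check that $T$ has finite mass. All supports lie in one closed separable set. For a tuple $\pi$ of $1$-Lipschitz functions, the $T_j(\cdot,\pi)$ are signed measures on this set. They have uniformly bounded variation and converge on every bounded Lipschitz function. On a complete separable metric space, the limit of such a sequence is a finite signed measure ([P]; see [HSWZ, Theorem 3.1]). Call it $\nu_\pi$.

For disjoint Borel sets $A_i$ and tuples $\pi^i$, inner regularity and approximation by disjointly supported Lipschitz functions give
$$\sum_i|\nu_{\pi^i}|(A_i)\le\sup_j\mathbf M(T_j).$$
So the least upper bound of the measures $|\nu_\pi|$ is finite, and $T$ has finite mass. The same argument applies to $\partial T$.

It follows that $U$ and $S$ are normal. In the integral case they are mass limits of integer rectifiable currents, hence integral. Then $T$ is integral by boundary rectifiability [AK, Theorem 8.6]. The tails of the two series show that $\mathbf F(T-T_j)\to0$. ∎

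## 3. Removing the thin part of a cycle

Fix a Banach space $E$ and a weight $\lambda>0$. A **marked $k$-current** is a current $T\in\mathcal C_k(E)$ together with a finite list $\mathcal B$ of balls $B=B(z_B,r_B)$, $r_B>0$. The balls need not cover the support. Define
$$\mu_T=\lambda\|T\|+\sum_{B\in\mathcal B}r_B^k\,\delta_{z_B},\qquad a(T)=\mu_T(E),\qquad b(T)=\lambda\|T\|\Big(E\setminus\bigcup\mathcal B\Big).$$
Thus $b\le a$. We mark a sum by concatenating the lists, so $a$ and $b$ are subadditive.

**Lemma 3.1.** *If a marked $k$-current $T$ is supported in $B(y,\rho)$, then $c_yT$ has a marking with*
$$a(c_yT)\le\gamma\rho\,a(T),\qquad b(c_yT)\le\gamma\rho\,b(T),\qquad\text{where }\gamma=2^{k+2}.$$

*Proof.* Discard the marking balls that miss $B(y,\rho)$. If a remaining ball has radius at least $\rho$, mark the cone by $B(y,\rho)$ alone.

Otherwise, the cone over a marking ball $B(z,s)$ lies in the $s$-neighbourhood of the segment $[y,z]$, which has length at most $2\rho$. This neighbourhood is covered by at most $2\rho/s$ balls of radius $2s$. They contribute at most $\gamma\rho s^k$ to $a(c_yT)$.

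In both cases, (4) bounds the total mass and the uncovered mass as required. ∎

**Proposition 3.2.** *Let $K\subset E$ be closed and convex, of diameter at most $\rho$. Let $T$ be a marked $k$-cycle supported in $K$, and write $a=a(T)$, $b=b(T)$. The following statements hold with all currents supported in $K$, and with constants independent of $E,K,\rho,\lambda,T$.*

**$(F_k)$, $k\ge0$.** *For $\tau\in(0,1)$ there are $\eta=\eta(k,\tau)>0$ and $L_0=L_0(k,\tau)$ such that, if $a\le\eta\rho^k$, then $T=\partial W$ for a marked current $W$ with*
$$a(W)\le\tau\rho a+L_0\rho b,\qquad b(W)\le L_0\rho b.$$

**$(D_k)$, $k\ge1$.** *There are $\theta=\theta(k)\in(0,1]$, $C=C(k)\ge1$, and, for each $\delta\in(0,1)$, a number $L=L(k,\delta)\ge1$ with the following property. If all marking radii are at most $r$, then $T=T'+\partial S$ for marked currents $T',S$ with*
$$a(T')\le a+Lb,\quad b(T')\le Lb,\quad a(S)\le Cr(a+Lb),\quad b(S)\le Lrb,$$
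$$\mu_{T'}\big(\{x:\mu_{T'}(B(x,10r))<\theta r^k\}\big)\le\delta a+Lb. \tag{8}$$

We call $x$ *thin* for a marked current $T$ if $\mu_T(B(x,10r))<\theta r^k$. The thin points form an open set. It is important below that $C$ does not depend on $\delta$.

*Proof.* For $(F_0)$, take $\eta=1/2$. Then the marking is empty, so $a=b$, and a cone with vertex in $K$ works. We prove $(F_{k-1})\Rightarrow(D_k)\Rightarrow(F_k)$.

**$(F_{k-1})$ implies $(D_k)$.** Take $\eta,L_0$ from $(F_{k-1})$ for $\tau=(96\cdot3^k)^{-1}$. Put
$$L_1=24L_0,\qquad\theta=\min\Big\{5^{-k},\ \frac{\eta}{12\cdot3^k},\ \frac1{48\cdot3^k(1+L_0)}\Big\}.$$
We describe one round of replacements and then iterate. Write $\mu=\mu_T$.

*Step 1: choice of balls.* Let $\Theta$ be the set of thin points in $\bigcup\mathcal B$. For $x\in\Theta$, let $s=s(x)$ be the largest number in $(0,10r]$ with $\mu(B(x,s))\ge\theta s^k$. Such numbers exist, since $x\in B\in\mathcal B$ implies $\mu(B(x,r_B))\ge r_B^k$. The supremum is attained by monotonicity. Since $x$ is thin, $s<r$. We have
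$$\mu(B(x,s))\ge\theta s^k,\qquad\mu(B(x,t))<\theta t^k\quad\text{for }s<t\le10r. \tag{9}$$

Every marking ball $B$ that meets $B(x,2s)$ has $r_B\le s/2$. Otherwise $z_B\in B(x,5r_B)$, and (9) gives $r_B^k<\theta5^kr_B^k$, which is impossible. In particular, the centre of such a ball lies in $B(x,3s)$.

By the $5r$-covering lemma there are disjoint balls $B(x_i,2s_i)$, with $s_i=s(x_i)$, such that the balls $B(x_i,10s_i)$ cover $\Theta$. The family is countable because each ball has positive measure. Put $q_i=\mu(B(x_i,s_i))$. By (9), $\mu(\Theta)\le10^k\sum q_i$. Keep finitely many of the balls, so that $q=\sum q_i$ satisfies $\mu(\Theta)\le2\cdot10^kq$. Then
$$\mu(\{\text{thin points}\})\le2\cdot10^kq+b. \tag{10}$$
Put $b_i=\lambda\|T\|(B(x_i,2s_i)\setminus\bigcup\mathcal B)$, so that $\sum b_i\le b$.

*Step 2: filling the slices.* For $t\in(\frac32s_i,2s_i)$, mark the cycle $\sigma_t=\partial(T\llcorner B(x_i,t))$ by the balls of $\mathcal B$ that meet the sphere of radius $t$ about $x_i$. A given ball $B$ is used only for $t$ in an interval of length at most $2r_B$. Slicing therefore gives
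$$\int a(\sigma_t)\,dt\le2\mu(B(x_i,3s_i))\le2\cdot3^k\theta s_i^k,\qquad\int b(\sigma_t)\,dt\le b_i .$$
By Markov's inequality we can choose $t_i$, admissible for slicing, with
$$a(\sigma_{t_i})\le12\cdot3^k\theta s_i^{k-1},\qquad b(\sigma_{t_i})\le6b_i/s_i.$$
Apply $(F_{k-1})$ in $K\cap B(x_i,2s_i)$, with diameter bound $4s_i$. If this set is empty, all currents associated with $i$ are zero and get the empty marking. We obtain $W_i$ with $\partial W_i=\sigma_{t_i}$ and
$$a(W_i)\le\tfrac12q_i+L_1b_i,\qquad b(W_i)\le L_1b_i. \tag{11}$$
Also $a(W_i)\le(1+L_0)\,4s_i\,a(\sigma_{t_i})\le s_i^k$. Hence all marking radii of $W_i$ are at most $s_i<r$.

*Step 3: replacement.* Put $B_i=B(x_i,t_i)$ and
$$T^+=T\llcorner\Big(E\setminus\bigcup_iB_i\Big)+\sum_iW_i .$$
Delete from $\mathcal B$ the balls with centre in some $B(x_i,s_i)$. By Step 1, each of these is contained in $B_i$. Then add the markings of the $W_i$. All radii remain at most $r$, and (11) gives
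$$a(T^+)\le a-\tfrac12q+L_1b,\qquad b(T^+)\le(1+L_1)b. \tag{12}$$

Mark the cycle $T\llcorner B_i-W_i$ by the balls of $\mathcal B$ that meet $B_i$, together with the marking of $W_i$. Its $a$-value is at most $(3^k+1)q_i+L_1b_i$, and its $b$-value is at most $(1+L_1)b_i$. Cone it from a point of $K\cap B(x_i,2s_i)$ and sum over $i$. By Lemma 3.1 this gives $S^+$ with
$$T=T^++\partial S^+,\qquad a(S^+)\le Cr(q+b),\qquad b(S^+)\le Crb. \tag{13}$$

*Step 4: iteration.* Put $T^{(0)}=T$ and $T^{(j+1)}=(T^{(j)})^+$. Let $a^{(j)},b^{(j)},q^{(j)}$ be the associated numbers, and let $J=\lceil4\cdot10^k/\delta\rceil$. By (12), the number
$$\beta=(1+L_1)\sum_{j\le J}b^{(j)}$$
is at most $b$ times a constant depending only on $k$ and $\delta$. Moreover,
$$a^{(j)}+\tfrac12\sum_{i<j}q^{(i)}\le a+\beta\qquad(j\le J). \tag{14}$$
So some $j<J$ has $q^{(j)}\le2(a+\beta)/J$. Let $T'=T^{(j)}$, and let $S$ be the sum of the first $j$ fillings.

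By (10), the left side of (8) is at most $\delta(a+\beta)+\beta$. By (13) and (14),
$$a(T')\le a+\beta,\quad b(T')\le\beta,\quad a(S)\le Cr(a+\beta),\quad b(S)\le Cr\beta,$$
with $C$ independent of $J$. This proves $(D_k)$.

**$(D_k)$ implies $(F_k)$.** Given $\tau$, put $\kappa=\tau/(2C)$, $r=\kappa\rho$, $\delta=\tau/(2\gamma)$ and $L=L(k,\delta)$. Choose $\eta>0$ with $(1+L)\eta<\theta\kappa^k$.

If $a\le\eta\rho^k$, then all marking radii are less than $r$, so $(D_k)$ applies. Since $a(T')\le(1+L)a<\theta r^k$, every point is thin for $T'$. Thus (8) gives $a(T')\le\delta a+Lb$. For $y\in K$, the filling $W=S+c_yT'$ satisfies
$$a(W)\le C\kappa\rho(a+Lb)+\gamma\rho(\delta a+Lb),\qquad b(W)\le(\kappa+\gamma)L\rho b .$$
Since $C\kappa+\gamma\delta=\tau$, this is $(F_k)$. ∎

## 4. Approximation near a finite set

In this section $T\in\mathcal C_m(E)$ is supported in a closed ball $K$ centred at $0$, and $\mathbf N(T)\le V$ with $V\ge1$.

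**Proposition 4.1.**

**(i)** *In the integral case, for each $r\in(0,1)$ there are a finite set $F$ with $0\in F\subset K$ and a current $T^*\in\mathcal C_m(E)$ supported in $K\cap B(F,r)$ such that*
$$\#F\le CVr^{-m},\qquad\mathbf N(T^*)\le CV,\qquad\mathbf F(T-T^*)\le CVr .$$

**(ii)** *In either case, for each $\zeta\in(0,1)$ there are $r,\ell>0$, depending only on $m$ and $\zeta$, with the following property. Suppose that finitely many balls with $r_i\le r$ and $\sum r_i^m\le H$, where $H\ge1$, cover all but $\ell$ of $\|T\|$. Then there are a finite set $F$ with $0\in F\subset K$ and a current $T^*\in\mathcal C_m(E)$ supported in $K\cap B(F,21r)$ such that*
$$\#F\le CVHr^{-m},\qquad\mathbf F(T-T^*)+r\,\mathbf N(T^*)\le CV\zeta .$$

*Proof.* We give one construction and then choose its parameters. For $\ell\in(0,1]$, put $h(t,x)=(x,\ell t)\in E\times\mathbb R$ and
$$\widehat T=h_{0\#}T-h_{1\#}T+h[\partial T].$$
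This is a cycle in $K\times[0,\ell]$, and $\mathbf M(h[\partial T])\le m\ell V$. Suppose $\widehat T$ is marked, with weight $\lambda$, radii at most $r$, and values $a,b$. Apply $(D_m)$ with a parameter $\delta$ to write $\widehat T=T'+\partial S$. Put
$$A=(a+Lb)/\lambda,\qquad e=(\delta a+Lb)/\lambda .$$
Then $\mathbf M(T')\le A$ and $\mathbf M(S)\le CrA$.

Choose a maximal set of points of $K\times[0,\ell]$ that are not thin for $T'$ and have mutual distances greater than $20r$. It has at most $\lambda A/(\theta r^m)$ elements. By (8), its closed $20r$-neighbourhood carries all but $e$ of $\|T'\|$. Let $F$ consist of $0$ and the projections of these points to $E$.

Let $p$ and $u$ be the projections to $E$ and $\mathbb R$. Choose $t\in(0,\ell)$, admissible for slicing, with
$$\mathbf M\langle T',u,t\rangle\le3A/\ell,\qquad\mathbf M\langle S,u,t\rangle\le3CrA/\ell .$$
Since $p\circ h$ does not depend on its first variable, (3) shows that $p_\#$ annihilates every restriction of $h[\partial T]$ to a Borel set. Hence $p_\#(\widehat T\llcorner\{u\le t\})=T$. Put $T''=p_\#(T'\llcorner\{u\le t\})$. Then
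$$T-T''=\partial p_\#(S\llcorner\{u\le t\})-p_\#\langle S,u,t\rangle .$$
It follows that
$$\mathbf F(T-T'')\le CrA/\ell,\qquad\mathbf N(T'')\le4A/\ell,\qquad\|T''\|(E\setminus B(F,20r))\le e.$$
Finally, let $T^*=T''\llcorner B(F,t')$, where $t'\in(20r,21r)$ is chosen so that the slice has mass at most $e/r$. We obtain
$$\#F\le1+\frac{\lambda A}{\theta r^m},\qquad\mathbf F(T-T^*)\le\frac{CrA}{\ell}+e,\qquad\mathbf N(T^*)\le\frac{4A}\ell+\frac er. \tag{15}$$

For (i), take $\ell=\lambda=1$ and $\delta=r$. Since $\widehat T$ is integral, the remark after (6) gives a marking with $a\le CV$ and $Lb\le rV$. Thus $A\le CV$ and $e\le CVr$. Now use (15), with $r/21$ in place of $r$ throughout.

For (ii), take $\delta=\zeta$, $\ell=\zeta/L(m,\zeta)$, $r=\zeta\ell$ and $\lambda=H$. Mark $\widehat T$ by two copies of the given balls, centred at heights $0$ and $\ell$. Then $a/\lambda\le(m+2)V+2$ and $b/\lambda\le(2+mV)\ell$. Thus $A\le CV$ and $e\le CV\zeta$, and (15) gives the claim. ∎

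## 5. A deformation lemma with logarithmic loss

Write $[y_0,\dots,y_m]=c_{y_0}\cdots c_{y_{m-1}}\delta_{y_m}$ for the integral current of an affine simplex. The radii in the next proof are chosen by the region-growing method from graph partitioning [LR, GVY].

**Lemma 5.1.** *Let $E$ be a Banach space, and let $T\in\mathcal C_m(E)$ be supported in $\bigcup_{i=1}^nB(y_i,s)$. Put $\Lambda=\log(3n)$. Then $T=P+U+\partial S$, where $P,U,S\in\mathcal C_*$ are supported within distance $4s$ of $\operatorname{spt}T$, and*
$$\mathbf M(U)+\mathbf M(S)\le Cs\Lambda^m\,\mathbf N(T).$$
*The current $P$ is a linear combination of simplices $[y_{i_0},\dots,y_{i_m}]$. The absolute values of its coefficients sum to at most $C(\Lambda/s)^m\mathbf N(T)$. In the integral case the coefficients are integers.*

*Proof.* Assume $\nu=\mathbf N(T)>0$, and put $w=s/(2\Lambda)$. We will choose balls $B_i=B(y_i,t_i)$ with $s<t_i<2s$. Write
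$$o_iA=A\llcorner(E\setminus B_i),\qquad\sigma_iA=\partial(A\llcorner B_i)-(\partial A)\llcorner B_i .$$
Both $\partial$ and $\sigma_i$ are taken to be zero in dimension $0$. Then
$$\partial o_i=o_i\partial-\sigma_i,\qquad\partial\sigma_i=-\sigma_i\partial. \tag{16}$$

*Choice of radii.* We construct finite lists $\mathcal A_i$ of currents, each current having a *level*. The list $\mathcal A_1$ consists of $T$ and $\partial T$, both of level $0$. To form $\mathcal A_{i+1}$, replace each $A\in\mathcal A_i$ by $o_iA$, of the same level, and $\sigma_iA$, of level one higher. Discard zero currents. All levels are at most $m$. Put
$$\mu_i=\sum_{A\in\mathcal A_i}w^{\operatorname{level}(A)}\|A\|.$$

Suppose inductively that $\mu_i(E)\le3\nu/2$, and let $\phi(t)=\mu_i(B(y_i,t))+\nu/n$. Since $\phi$ is nondecreasing,
$$\int_s^{2s}\frac{\phi'}{\phi}\,dt\le\log(1+3n/2)<\Lambda.$$
So $\phi'\le\Lambda\phi/s$ on a set of positive measure. Choose $t_i$ in this set so that, for every $A\in\mathcal A_i$, the restrictions and the slice lie in $\mathcal C_*$ and $\mathbf M(\sigma_iA)\le\frac d{dt}\|A\|(B(y_i,t))|_{t=t_i}$. Then
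$$\mu_{i+1}(E)\le\mu_i(E)-\mu_i(B_i)+w\phi'(t_i)\le\mu_i(E)-\tfrac12\mu_i(B_i)+\frac\nu{2n}.$$
Since $\mu_1(E)=\nu$, summing these inequalities maintains the inductive bound and gives
$$\sum_{i=1}^n\mu_i(B_i)\le3\nu. \tag{17}$$
The members of $\mathcal A_{i+1}$ are supported in $\operatorname{spt}T\setminus\bigcup_{j\le i}B(y_j,s)$. Hence $\mathcal A_{n+1}$ is empty.

*The chain homotopy.* Define $\mathcal D_{n+1}=0$ and $\mathcal D_i=\{A\in\mathcal C_*:o_iA,\ \sigma_iA\in\mathcal D_{i+1}\}$. By (16) these are subcomplexes, and $T\in\mathcal D_1$. Write $c_i=c_{y_i}$. Starting from $P_{n+1}=H_{n+1}=0$, define additive maps on $\mathcal D_i$ by
$$P_iA=P_{i+1}o_iA+\begin{cases}c_iP_{i+1}\sigma_iA,&\dim A\ge1,\\ A(1_{B_i})\,\delta_{y_i},&\dim A=0,\end{cases}$$
$$H_iA=H_{i+1}o_iA+c_i\big(A\llcorner B_i-H_{i+1}\sigma_iA\big).$$
We claim that $A-P_iA=\partial H_iA+H_i\partial A$, and argue by downward induction on $i$. In dimension $0$ the inductive step follows directly from the cone formula. In positive dimension, the inductive hypothesis and (16) give
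$$\partial H_{i+1}o_iA=o_iA-P_{i+1}o_iA-H_{i+1}o_i\partial A+H_{i+1}\sigma_iA,$$
$$\partial(A\llcorner B_i-H_{i+1}\sigma_iA)=(\partial A)\llcorner B_i+P_{i+1}\sigma_iA-H_{i+1}\sigma_i\partial A .$$
Substituting these and using $\partial c_i=\mathrm{id}-c_i\partial$ proves the claim. Put $P=P_1T$, $U=H_1\partial T$ and $S=H_1T$.

*Estimates.* Expand the recursion. Together, $U$ and $S$ contain one term
$$\pm c_{i_1}\cdots c_{i_k}c_i(A\llcorner B_i)$$
for each $i$ and each $A\in\mathcal A_i$. Here $k$ is the level of $A$, and $i_1<\dots<i_k$ are the stages at which it was sliced.

If $A\llcorner B_i\ne0$, every point of its support lies in $\operatorname{spt}T$ and is within $2s$ of all these cone vertices. So the term is supported in a convex set of diameter at most $4s$ that meets $\operatorname{spt}T$. Its mass is at most
$$Cs^{k+1}\|A\|(B_i)\le Cs\Lambda^mw^k\|A\|(B_i).$$
Summing and using (17) gives the mass bound.

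Likewise, $P$ is the sum of the terms $A(1_{B_i})[y_{i_1},\dots,y_{i_m},y_i]$ with $A\in\mathcal A_i$ of level $m$. By (17), the absolute values of the coefficients sum to at most $3\nu w^{-m}$. ∎

For a fixed cube in $\mathbb R^p$ we can take $\Lambda=O(\log(1/s))$, so that $s\Lambda^m\to0$ as $s\to0$. For fixed $s$ and bounded $\mathbf N(T)$, the chains $P$ lie in a bounded subset of a finite-dimensional space, and in a finite set in the integral case. This recovers the classical fact that *currents in a fixed cube with uniformly bounded $\mathbf N$ form an $\mathbf F$-totally bounded set.*

## 6. Proof of Theorem A

For locally integral currents, content-tightness follows from (1) and (6). For such currents we work in the integral case throughout. Otherwise we work in the real case.

Embed $X_n$ isometrically in $E_n=\ell^\infty(X_n)$ with $x_n\mapsto0$. For each integer $k\ge1$, use slicing to choose a restriction $T_{n,k}\in\mathcal C_m(E_n)$ of $T_n$ to a ball about $0$ of radius in $(k,k+1)$. By (1), we can arrange that $\mathbf N(T_{n,k})\le V_k$, with $V_k\ge1$ independent of $n$.

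*Step 1: finite-dimensional models.* Fix $k$ and an integer $l\ge2$. Apply Proposition 4.1(ii) to $T_{n,k}$ with $\zeta=1/l$. By content-tightness, $H$ can be chosen independently of $n$. We obtain currents $T_n^*$ and sets $F_n$ of bounded cardinality. List each $F_n$ as $p$ points, allowing repetitions, with $p$ independent of $n$.

The map
$$\kappa_n:E_n\to\mathbb R^p,\qquad\kappa_n(x)=(\|x-y\|)_{y\in F_n},$$
is $1$-Lipschitz, and it is isometric on $F_n$. Coordinatewise Lipschitz extension gives a $1$-Lipschitz map $g_n:\mathbb R^p\to E_n$ with $g_n\kappa_n=\mathrm{id}$ on $F_n$. Hence $\|g_n\kappa_n(x)-x\|\le42r$ on $\operatorname{spt}T_n^*$.

Put $Q_n=\kappa_{n\#}T_n^*$. By (5) and Proposition 4.1(ii),
$$\mathbf F(T_{n,k}-g_{n\#}Q_n)\le CV_k/l. \tag{18}$$
The $Q_n$ are supported in $[0,2k+2]^p$ and have uniformly bounded $\mathbf N$. By §5 and a diagonal argument, we may assume that $(Q_n)_n$ is $\mathbf F$-Cauchy for every pair $(k,l)$.

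*Step 2: the common space.* Consider the point $0\in E_n$ and the points $g_n(u)$, for all $(k,l)$ and all $u\in\mathbb Q^p$. Enumerate them as $y_n^1,y_n^2,\dots$, using the same enumeration for all $n$. Since $g_n(\kappa_n(0))=0$, each sequence $(\|y^i_n\|)_n$ is bounded. After passing to a further subsequence and renumbering, we have
$$\big|\,\|y_n^i-y_n^j\|-\|y_{n+1}^i-y_{n+1}^j\|\,\big|\le2^{-n}\qquad(i,j\le n).$$
By (7), join $E_n$ to $E_{n+1}$ so that $d(y_n^i,y_{n+1}^i)\le2^{-n}$ for $i\le n$. Glue the resulting spaces $E_n\sqcup E_{n+1}$ successively along their common parts. Embed the union isometrically in a Banach space $Z$.

This gives isometric embeddings $\varphi_n:E_n\to Z$ such that $(\varphi_n(y_n^i))_n$ converges for every $i$. In particular, $\varphi_n(0)$ converges to a point $z_0$. For every $(k,l)$, the $1$-Lipschitz maps $\varphi_ng_n$ converge on $\mathbb Q^p$, hence uniformly on cubes.

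*Step 3: convergence.* By (5), the sequence $(\varphi_ng_n)_\#Q_n$ is $\mathbf F$-Cauchy for each $(k,l)$. Letting $l\to\infty$ in (18) shows that $\varphi_{n\#}T_{n,k}$ is $\mathbf F$-Cauchy for each $k$. By Lemma 2.1 it has a limit $T^k\in\mathcal C_m(Z)$.

Let $O_k$ be the open ball of radius $k-1$ about $z_0$. For large $n$ and all $k'\ge k$, the currents $\varphi_{n\#}T_n$ and $\varphi_{n\#}T_{n,k'}$ agree on $O_k$. Hence $T^{k'}=T^k$ on $O_k$. The $T^k$ therefore define a current $T$ that agrees with $T^k$ on $O_k$ for every $k$. It is locally normal, and locally integral in the integral case, since these properties are checked on bounded sets [LW, §§2.4, 2.7].

Given a bounded closed set $B$, choose $k$ with $B\subset O_k$. Write $T^k-\varphi_{n\#}T_{n,k}=U_n+\partial S_n$, with $U_n,S_n\in\mathcal C_*$ and $\mathbf M(U_n)+\mathbf M(S_n)\to0$. For large $n$,
$$(\|T-\varphi_{n\#}T_n-\partial S_n\|+\|S_n\|)(B)=(\|U_n\|+\|S_n\|)(B),$$
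and this tends to $0$. ∎

*Proof of Corollary A′.* Fix $R$, and let $M$ bound the integrals. By (6), the part of $B(x_n,R)$ where $\vartheta_n<t$ has mass at most $CM\sup_{s<t}s/h(s)$. This is less than $\delta/2$ for small $t$.

The set $\{\vartheta_n\ge t\}\cap B(x_n,R)$ has $\mathcal H^m$-measure at most $M/h(t)$. It can therefore be covered by balls with $r_i\le r$ and $\sum r_i^m\le CM/h(t)+1$. Finitely many of these cover all but $\delta/2$ of its mass. So the sequence is content-tight. ∎

## 7. The upper bound in Theorem B

We use a sparse covering in the spirit of Awerbuch–Peleg [AP].

**Lemma 7.1.** *Let $F\subset E$ have at most $N$ points, let $r>0$, and let $p\ge1$ be an integer. There are a set $G\subset F$ and $1$-Lipschitz functions $f_z:E\to[0,r]$, $z\in G$, such that:*

1. *$f_z(x)>0$ implies $\|x-z\|\le10^pr$;*
2. *for every $x\in B(F,r)$, some $f_z(x)$ equals $r$;*
3. *at each point, at most $pN^{1/p}$ of the $f_z$ are nonzero.*

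*Proof.* Put $\rho_l=10^lr$ and $v_l(y)=\#(F\cap B(y,\rho_l))$. For each $y\in F$ we have $1\le v_0(y)\le v_p(y)\le N$. So some $l\in\{0,\dots,p-1\}$ satisfies $v_{l+1}(y)\le N^{1/p}v_l(y)$. Partition $F$ into sets $F_l$ according to the least such $l$.

Let $G_l\subset F_l$ be maximal with mutual distances greater than $2\rho_l$. Put $G=\bigcup G_l$ and
$$f_z(x)=\min\{r,(4\rho_l-\|x-z\|)_+\}\qquad(z\in G_l).$$
Property 1 is clear. Property 2 holds because $B(F_l,r)\subset B(G_l,3\rho_l)$.

Suppose that $f_{z_1},\dots,f_{z_j}$ are nonzero at $x$, where $z_1,\dots,z_j\in G_l$ are distinct and $z_1$ has the least value of $v_l$. The balls $B(z_i,\rho_l)$ are disjoint and lie in $B(z_1,\rho_{l+1})$. Hence $j\,v_l(z_1)\le v_{l+1}(z_1)$, so $j\le N^{1/p}$. Summing over $l$ gives property 3. ∎

For pointed integral currents of finite mass, put
$$\widehat d\big((X,x,T),(X',x',T')\big)=\inf\big\{d(\varphi x,\varphi'x')+\mathbf F(\varphi_\#T-\varphi'_\#T')\big\}.$$
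The infimum is over isometric embeddings into complete metric spaces. Gluing along the middle space shows that $\widehat d$ satisfies the triangle inequality.

Let $(X,x,T)$ be as in the definition of $\mathcal P_m$. Embed $X$ in a Banach space $E$ with $x\mapsto0$. Restrict $T$ to a ball $K$ about $0$ of radius in $(R+\frac12,R+1)$, chosen so that the restriction $T_0$ is integral and $\mathbf N(T_0)\le3V$.

Let $r>0$ be small in terms of $m,V,R$. We will assign to $T_0$ a finite code that determines it up to $\widehat d$-distance $CVr$.

Take $T^*$ and $F$ from Proposition 4.1(i), so that $\#F\le N:=\lceil CVr^{-m}\rceil$. Apply Lemma 7.1 with $p=5m^2$, and put $\Gamma=10^p$. Number the points of $G$, so that $\mathbb R^G=\mathbb R^{\#G}$. Define $1$-Lipschitz maps $f,\kappa:E\to\mathbb R^G$ by
$$f(x)=(f_z(x))_{z\in G},\qquad\kappa(x)=(\|x-z\|)_{z\in G}.$$

*Step 1: distance coordinates.* Every point of $B(F,r)$ is within $\Gamma r$ of $G$. So $\kappa$ changes distances in $B(F,r)$ by at most $2\Gamma r$. Glue $E$ and $\mathbb R^G$ by (7) along the graph of $\kappa|_{B(F,r)}$, embed the result in a Banach space, and apply (5). This gives
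$$\widehat d\big((E,0,T_0),(\mathbb R^G,\kappa(0),\kappa_\#T^*)\big)\le CVr. \tag{19}$$

*Step 2: discretizing the sparse image.* Put $s=r^{5/4}$ and $q=pN^{1/p}$. Let $Y$ be the set of vectors in $(s\mathbb Z\cap[0,r])^G$ with at most $q$ nonzero entries. Then $f_\#T^*$ is supported in $B(Y,s)$, and $\#Y\le(1+Nr/s)^q$. Since $q=O(r^{-1/(5m)})$ for fixed $m$ and $V$, for small $r$ we have
$$\Lambda=\log(3\#Y)\le r^{-1/(4m)},\qquad s\Lambda^m\le r,\qquad 5s<r/8 .$$
Lemma 5.1 gives
$$f_\#T^*=P+U+\partial S,\qquad\mathbf M(U)+\mathbf M(S)\le CVr. \tag{20}$$
Here $P$ is a sum of at most $CVr^{-3m/2}$ signed simplices with vertices in $Y$. Each simplex can be chosen in at most $2(\#Y)^{m+1}$ ways. So, for given $\#G$, the number of possible chains $P$ is at most
$$\exp(CVr^{-3m/2}\Lambda)\le\exp(CVr^{-7m/4}). \tag{21}$$
All currents in (20) have compact support in the set
$$\Omega=\{y\in\mathbb R^G:\ \|y-f(x)\|<r/8\text{ for some }x\in B(F,r)\}.$$

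*Step 3: recovering $\kappa$ from $f$.* For $z,w\in G$, put $D_{zw}=r\lfloor\|z-w\|/r\rfloor$. Define $g:\Omega\to\mathbb R^G$ by
$$g_w(y)=\min\{D_{zw}+16\Gamma(r-y_z):\ z\in G,\ y_z>r/4\}. \tag{22}$$
Let $y\in\Omega$, and let $x$ be as in the definition of $\Omega$. Every index $z$ allowed in (22) has $f_z(x)>0$. Hence
$$\big|D_{zw}-\|x-w\|\big|\le2\Gamma r. \tag{23}$$
Some index has $y_z>7r/8$, and it gives a value at most $\|x-w\|+4\Gamma r$. An allowed index with $y_z\le r/2$ gives a value at least $\|x-w\|+6\Gamma r$. So every minimizing index has $y_z>r/2$.

A minimizing index for $y$ is therefore allowed for every $y'\in\Omega$ with $\|y-y'\|\le r/4$. By symmetry,
$$\|g(y)-g(y')\|\le16\Gamma\|y-y'\|\qquad\text{if }y,y'\in\Omega,\ \|y-y'\|\le r/4. \tag{24}$$
Since $g$ is bounded, it is Lipschitz on $\Omega$. By splitting supports into finitely many Borel pieces of diameter at most $r/4$, we see that $g_\#$ increases the masses of $U$ and $S$ by a factor of at most $(16\Gamma)^{m+1}$. Thus
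$$\mathbf F((gf)_\#T^*-g_\#P)\le CVr.$$

By (23) and property 2 of Lemma 7.1, $\|gf-\kappa\|\le2\Gamma r$ on $B(F,r)$. Use this bound for pairs of points at distance greater than $r/4$, and (24) for the other pairs. It follows that $gf$ is $(1+16\Gamma)$-Lipschitz on $B(F,r)$. Now (5) yields
$$\mathbf F(\kappa_\#T^*-g_\#P)\le CVr. \tag{25}$$

*Step 4: counting.* Let $v$ be $\kappa(0)$ with its coordinates rounded down to multiples of $r$. The code is
$$(\#G,\ D,\ v,\ P).$$
By (22), the code determines $g$ on $\operatorname{spt}P$. It therefore determines the triple $(\mathbb R^G,v,g_\#P)$. By (19) and (25), this triple is within $\widehat d$-distance $C_1Vr$ of $(E,0,T_0)$, where $C_1=C_1(m)$.

Each entry of $D$ and $v$ takes at most $1+2(R+1)/r$ values. By (21), for small $r$ the logarithm of the number of codes is at most
$$\log N+(N^2+N)\log\Big(1+\frac{2(R+1)}r\Big)+CVr^{-7m/4}\le CV^2r^{-2m}\log\frac1r .$$

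Take $r=\varepsilon/(3C_1V)$. Two triples with the same code then have truncations at $\widehat d$-distance less than $\varepsilon$. For $\varepsilon<1/4$, the discarded parts have no mass in the two $R$-balls. So the triples are $(R,\varepsilon)$-close. This proves the upper bound for $\mathcal P_m$.

For an integral current space of diameter at most $R$, with any base point, we have $T_0=T$. The intrinsic flat distance is at most $\widehat d$, so the second upper bound follows too. ∎

## 8. Sharpness

We first describe a test form. Consider the round sphere of radius $\rho\le1$ in $\mathbb R^{m+1}$, with its length metric and north pole $p$. Let $f=(\rho-d(p,\cdot))_+$, and let $\pi$ consist of the first $m$ coordinates. The support of $f$ lies in the open northern hemisphere. So, with a suitable orientation,
$$\int f\,d\pi_1\wedge\dots\wedge d\pi_m=c_0\rho^{m+1},\qquad c_0=c_0(m)>0 .$$
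Suppose that the cap $B(p,\rho)$ is isometrically embedded in a complete space $Z$. Define $f$ on $Z$ by the same formula, and extend each $\pi_i$ to a $1$-Lipschitz function. By locality, for locally normal currents $U,S$ in $Z$,
$$|(U+\partial S)(f,\pi)|\le(\|U\|+\|S\|)(B(p,\rho)). \tag{26}$$

### 8.1 The lower bound in Theorem B

Let $\omega$ be the volume of the unit $m$-sphere. Put
$$\rho=\frac{16\,\omega\,\varepsilon}{c_0V},\qquad N=\Big\lfloor\frac V{2\omega\rho^m}\Big\rfloor .$$
For small $\varepsilon$ we have $Nc_0\rho^{m+1}\ge4\varepsilon$. Consider symmetric $N\times N$ matrices $D$ with zero diagonal and off-diagonal entries in $30\rho\mathbb Z\cap[R/8,R/4]$. For small $\varepsilon$, the number $h$ of allowed values is at least $R/(300\rho)$.

*The spaces.* For each $D$, take $N$ oriented round spheres of radius $\rho$, with north poles $p_i$.

If $m=1$, call these circles $A_i$. Let $M_D$ be their disjoint union, with distance $D_{ij}$ between any point of $A_i$ and any point of $A_j$ for $i\ne j$.

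If $m\ge2$, join each pair of spheres by a thin tube of length $D_{ij}$. Attach the tubes along tiny disjoint discs near the south poles, respecting orientations, and smooth the junctions. This gives a closed connected oriented Riemannian manifold $M_D$. Let $A_i$ be the unchanged part of the $i$-th sphere. Any two tubes have total length at least $R/4$, so indirect routes give no significant shortcut.

With sufficiently thin tubes and small $\varepsilon$, the following hold in either case:

- $|d(u,v)-D_{ij}|\le10\rho$ for $u\in A_i$ and $v\in A_j$;
- the balls $B(p_i,\rho)$ are isometric to round caps;
- the volume outside $\bigcup A_i$ is at most $\varepsilon$;
- the total volume is at most $V$, and the diameter is at most $3R/4$.

We equip $M_D$ with its fundamental cycle and the base point $p_1$.

*Close spaces have similar matrices.* Suppose that $M_D$ and $M_{D'}$ are $(R,\varepsilon)$-close, or have intrinsic flat distance less than $\varepsilon$. In a common space we can then write
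$$[M_D]=[M_{D'}]+U+\partial S,$$
where $\|U\|+\|S\|$ gives measure at most $\varepsilon$ to the union of the disjoint balls $B(p_i,\rho)$.

Let $I$ be the set of indices $i$ for which $B(p_i,\rho)$ misses all the sets $A'_j\subset M_{D'}$. Apply (26) at $p_i$ and sum over $i\in I$. This gives
$$\#I\cdot c_0\rho^{m+1}\le2\varepsilon,$$
so $\#I\le N/2$.

For $i\notin I$, choose $j(i)$ such that $B(p_i,\rho)$ meets $A'_{j(i)}$. For $i,i'\notin I$ we get
$$|D_{ii'}-D'_{j(i)j(i')}|\le22\rho .$$
Both entries are multiples of $30\rho$, so they are equal. In particular, $j$ is injective.

*Counting.* There are at most $(N+1)^N$ partial maps $j$. Given $D$ and $j$, at least $\binom{\lceil N/2\rceil}2$ entries of $D'$ above the diagonal are determined. So each $D$ is close to at most a fraction $(N+1)^Nh^{-\binom{\lceil N/2\rceil}2}$ of all the matrices.

A greedy choice gives a family, no two members of which are close, whose cardinality has logarithm at least
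$$\binom{\lceil N/2\rceil}2\log h-N\log(N+1).$$
For small $\varepsilon$, this is at least $c_mV^{2m+2}\varepsilon^{-2m}\log(1/\varepsilon)$. This completes the proof of Theorem B. ∎

### 8.2 The gauge in Theorem A is optimal

Let $X_n$ consist of $n$ unit round $m$-spheres $\Sigma_1,\dots,\Sigma_n$, with distance $4$ between points of different spheres. Put
$$T_n=\frac1n\sum_{i=1}^n[\Sigma_i].$$
These are cycles of constant mass, so (1) holds. If $\psi(t)=o(t^m)$, each $X_n$ has finite coverings by arbitrarily small balls with $\sum\psi(r_i)\le1$. So (2) holds with $\psi(r_i)$ in place of $r_i^m$.

Suppose that a subsequence converged as in Theorem A. For $n<n'$ in this subsequence, we could write
$$\varphi_{n'\#}T_{n'}-\varphi_{n\#}T_n=U+\partial S$$
with $(\|U\|+\|S\|)(B(z_0,10))\to0$ as $n,n'\to\infty$.

The unit balls in $Z$ about the $n'$ north poles of $\varphi_{n'}(X_{n'})$ are at mutual distance at least $2$. Hence the compact set $\varphi_n(X_n)$ meets at most $k_n$ of them, where $k_n$ does not depend on $n'$. Summing (26) over the other poles gives, for large $n'$,
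$$c_0\,(1-k_n/n')\le(\|U\|+\|S\|)(B(z_0,10)).$$
Letting $n'\to\infty$ and then $n\to\infty$ gives a contradiction.
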